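\documentclass[10pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\KO{{\mathcal O}}
\def\SA{{\mathscr A}}
\def\SB{{\mathscr B}}
\def\Fc{{\mathfrak c}}
\def\Bh{\widehat{\mathbf B}}
\def\Lb{\overline{L}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\volh}{\widehat{\vol}}

\title[Arithmetic restricted volumes]{On the discontinuity of arithmetic restricted volumes}
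\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be an irreducible component of the augmented base locus of a line bundle $L$ on a smooth complex projective variety. By a theorem of Ein, Lazarsfeld, Musta\c{t}\u{a}, Nakamaye, and Popa, the restricted volumes along $V$ of small perturbations of $L$ tend to zero. We show that the analogous statement in Arakelov geometry is false. It fails for a continuous semipositive metric on $\KO(1)$ over $\P^5_\Z$, with $V$ a line, and it fails on every projective arithmetic variety of relative dimension at least five.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $L$ be a line bundle on a smooth complex projective variety $X$. The restricted volume $\vol_{X|V}(L)$ along a subvariety $V$ counts asymptotically the sections of the powers of $L|_V$ which extend to $X$. It is positive unless $V$ lies in the augmented base locus $\mathbf B_+(L)$. The \emph{continuity problem} asks whether
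\begin{equation}\label{continuity}
\lim_{\varepsilon\to 0^+}\vol_{X|V}(L+\varepsilon A)=0
\end{equation}
holds for ample $A$ and for every irreducible component $V$ of $\mathbf B_+(L)$. For nef $L$, this amounts to a theorem of Nakamaye \cite{Nak}. The general case was proved by Ein, Lazarsfeld, Musta\c{t}\u{a}, Nakamaye, and Popa \cite{ELMNP}. Later Boucksom, Cacciola, and Lopez found an elementary proof of the weaker statement $\vol_{X|V}(L)=0$ which works on normal varieties in any characteristic \cite{BCL}. They stress that \eqref{continuity} is a much stronger result.

In Arakelov geometry, $X$ is replaced by a projective arithmetic variety and $L$ by a line bundle $\Lb$ with a continuous hermitian metric, and one counts integral sections of norm less than one. Moriwaki proved that the arithmetic volume is continuous \cite{Mor09}, which corresponds to the case $V=X$ of \eqref{continuity}. He then introduced the arithmetic restricted volume $\volh_{X|V}(\Lb)$ \cite{Mor10}. The work closest to ours is due to Ikoma \cite{Iko}. He established concavity and a generalized Fujita approximation for this invariant, and he characterized the arithmetic augmented base locus $\Bh_+(\Lb)$ as its null locus. The last result is the arithmetic counterpart of the vanishing $\vol_{X|V}(L)=0$. To our knowledge, the counterpart of \eqref{continuity} has remained undecided.

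We show here that it is false. For $t\in\R$, let $\Lb(t)$ be obtained from $\Lb$ by multiplying the metric by $e^{-t}$.

\begin{theo}\label{intro-main}
Let $X=\P^n_\Z$ and let $V$ be a coordinate subspace of $\P^n_\Q$ of dimension $d$ with $1\leq d\leq n-4$. There are a continuous semipositive metric on $L=\KO(1)$ and a constant $c>0$ with the following properties.
\begin{enumerate}
\item We have $\Bh_+(\Lb)=V$.
\item We have $\volh_{X|V}(\Lb(t))=0$ for $t\leq 0$ and $\volh_{X|V}(\Lb(t))\geq c$ for $t>0$.
\end{enumerate}
\end{theo}

The same jump occurs in every arithmetically ample direction, see Remark \ref{conventions}. The phenomenon is not special to projective space.

\begin{theo}\label{intro-general}
Let $X$ be a projective arithmetic variety of relative dimension $n$ and let $1\leq d\leq n-4$. Then there are an ample line bundle $L$ on $X$ with a continuous semipositive metric and a $d$-dimensional irreducible component $V$ of $\Bh_+(\Lb)$ such that
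\[
\lim_{t\to0^+}\volh_{X|V}(\Lb(t))>0 .
\]
\end{theo}

Both results will be deduced from Theorem \ref{limit-weight}, which deals with a line $V$. Our metrics are only known to be continuous, and we do not decide the continuity problem for $C^\infty$ metrics.

The metric is the limit of an infinite process. Call the \emph{margin} of $\Lb$ the supremum of all $t$ for which $V\not\subset\Bh_+(\Lb(-t))$. We bound the margin from above by means of a measure $\mu$ on an auxiliary threefold which maps to $X$ and contains a copy of $V$. This measure satisfies a variant of Smyth's inequalities $\int\log|f|\,d\mu\geq0$. Such inequalities were introduced to limit the method of auxiliary polynomials \cite{Smy,Smi}, and they describe the dual problem for the essential minimum in \cite{BMQS}. In each step, we pass to ramified covers of the threefold and move them slightly inside $X$. Given sections on $V$ can then be extended to $X$ in such a way that they are very small on all sheets except one. This allows us to increase the metric on most of the support of $\mu$, by an amount proportional to the margin, while the restricted volume stays bounded below. Smyth's inequalities force the margins to be summable. The use of an infinite sequence of nearby ramified covers is reminiscent of Wermer's construction of polynomial hulls without analytic structure \cite{Wer}.

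\section{Small sections, weights and restricted volumes}

We recall the basic notions following \cite{Mor10,Iko}. Let $X$ be a \emph{projective arithmetic variety}, that is, an integral scheme which is projective and flat over $\Z$. Let $\Lb$ be a line bundle on $X$ with a continuous hermitian metric which is invariant under complex conjugation. The metric is \emph{semipositive} if its local weights are plurisubharmonic. We write tensor products additively.

A section in $H^0(X,mL)$ is \emph{strictly small} if its supremum norm is less than one. Let $\Bh(\Lb)\subset X_\Q$ be the common zero set of the strictly small sections of all $m\Lb$ with $m\geq1$. The \emph{arithmetic augmented base locus} is
\[
\Bh_+(\Lb)\coloneqq\bigcap_{m,\overline A}\Bh(m\Lb-\overline A),
\]
where $m\geq 1$ and where $\overline A$ is arithmetically ample. The only consequence of arithmetic ampleness which we use is $\Bh(\overline A)=\emptyset$.

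Let $V$ be a $d$-dimensional subvariety of $X_\Q$. Let $\Sigma_m\subset H^0(V,mL|_V)$ be the set of restrictions of strictly small sections, and let $\mathrm{CL}(\Sigma_m)$ be the intersection of the convex hull of $\Sigma_m$ with the group generated by $\Sigma_m$. The \emph{arithmetic restricted volume} is
\[
\volh_{X|V}(\Lb)\coloneqq\limsup_{m\to\infty}\frac{\log\#\mathrm{CL}(\Sigma_m)}{m^{d+1}/(d+1)!}.
\]

\begin{lemma}\label{ample-case}
If $L$ is ample, then $\Bh_+(\Lb)=\Bh(\Lb)$.
\end{lemma}

\begin{proof}
The inclusion $\Bh(\Lb)\subset\Bh(m\Lb-\overline A)$ follows from $\Bh(\overline A)=\emptyset$. Conversely, let $s$ be a strictly small section of a multiple of $\Lb$ which does not vanish at a given point. For large $k$, some section $s'$ of $kL-A$ does not vanish there, and $s^Ns'$ is strictly small for large $N$.
\end{proof}

\begin{rem}\label{conventions}
(i) Our lower bounds are proved for $\#\Sigma_m$ itself. Hence they also hold for the variants of $\volh_{X|V}$ which count $\Sigma_m$ or any larger set.

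(ii) Let $\overline A$ be arithmetically ample. Multiplying by powers of a strictly small section of a multiple of $\overline A$ which is non-zero on $V$, we find $c_A>0$ such that $k^{-d-1}\volh_{X|V}(k\Lb+\overline A)$ satisfies, for all $k\geq 1$, the lower bound which we prove for $\volh_{X|V}(\Lb(c_A/k))$. So our theorems contradict the literal analogue of \eqref{continuity}.
\end{rem}

From now on until Theorem \ref{limit-weight}, we fix $r\geq4$ and work on $\P^{1+r}_\Z$ with affine coordinates $x$ and $z=(z_1,\dots,z_r)$. We denote by $V$ the line $\{z=0\}$, and we write $S|_V\coloneqq S(x,0)$ for $S\in\Z[x,z]$. We use the maximum norm for vectors and put
\[
\chi\coloneqq1+\log\max(1,|x|,|z|).
\]

\begin{defi}
A \emph{weight} is a conjugation invariant plurisubharmonic function $\psi$ on $\C^{1+r}$ such that $\psi-\chi$ extends to a continuous real function on $\P^{1+r}(\C)$. A \emph{section of level $m\geq1$} is a polynomial $S\in\Z[x,z]$ of degree at most $m$. Its \emph{slope} is the largest $t$ such that
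\[
\log|S|\leq m(\psi-t)\quad\text{on }\C^{1+r}.
\]
The \emph{margin} $t(\psi)$ is the supremum of the slopes of all sections $S$ with $S|_V\neq0$.
\end{defi}

Weights correspond to continuous semipositive metrics on $\KO(1)$ by $\|S\|=|S|e^{-m\psi}$. The strictly small sections are those of positive slope. Every weight is bounded below.

\begin{defi}
A \emph{triple} for $\psi$ consists of sections $B_0,B_1,B_2$ of positive slope and of the same level $m$ such that
\[
(B_0|_V,\,B_1|_V,\,B_2|_V)=(g,\;g\,x^l,\;g\,2^l)
\]
for some non-zero $g\in\Z[x]$ and some $l\geq1$. We call $l/m$ the \emph{width} of the triple.
\end{defi}

\begin{lemma}\label{counting}
Suppose that $\psi$ has a triple of width at least $1/2$. Then there is $t_0>0$ such that, for all large $m$, the sections of level $m$ and slope at least $t_0$ have at least $2^{m^2/20}$ different restrictions to $V$.
\end{lemma}

\begin{proof}
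Let the triple have level $m_1$ and slopes at least $2t_0>0$. Put $k\coloneqq\lfloor (m-l)/(2m_1)\rfloor$ and consider the sums
\[
S=\sum_{0\leq a,b<k}f_{ab}(x)\,B_0^{2k-a-b}B_1^aB_2^b,
\]
where $f_{ab}\in\Z[x]$ has degree less than $l$ and coefficients in $[0,2^l)$. Since $m-2km_1$ is bounded and at least $l$, we have $\deg S\leq m$ and $\log|S|\leq m(\psi-2t_0)+O(\log m)$. The quotient $S|_V/g^{2k}$ runs through all integer polynomials of degree less than $kl$ with coefficients in $[0,2^{kl})$. There are $2^{(kl)^2}$ of them, and $kl\geq m/4-O(1)$.
\end{proof}

\section{Towers and certificates}

In this section, we introduce the objects which bound the margin from above. Let $K\coloneqq\Q(x)$, let $\zeta=(\zeta_1,\zeta_2)$ be two variables, and let $\sigma\colon K[[\zeta]]\to K$ be the constant term. For $h\in\Z[x]$, we put $\|h\|\coloneqq\max_{|x|\leq7}|h(x)|$. For $q\geq1$, we consider the irreducible polynomial
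\[
P_q\coloneqq x^q-3\cdot2^q.
\]

\begin{defi}
A \emph{tower} is a subring of $K[[\zeta]]$ obtained from $\Z[x,\zeta]$ by finitely many extensions $R\subset R[W]$ of the following kind. The element $W$ is algebraic over the fraction field of $R$, its minimal polynomial $F$ has coefficients in $R$, and $\sigma(F'(W))\neq0$.
\end{defi}

For such an extension, we have $R[W]=R[Y]/(F)$. A tower $R$ is finite over $\Z[x,\zeta]$, so $\sigma(R)=\Z[x]$. Let $\KO_R$ be the local ring of $K\otimes_{\Z[x]}R$ at the $K$-rational point $\sigma$. It is regular of dimension two, as all the extensions are \'etale at $\sigma$. We view the elements of $R$ as functions on the space $R(\C)$ of ring homomorphisms $R\to\C$. For towers $R\subset R'$, we denote the projection by $\pi\colon R'(\C)\to R(\C)$.

We need the following form of Eisenstein's theorem on algebraic power series.

\begin{lemma}\label{eisenstein}
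Let $R$ be a tower. There are a non-zero $D\in\Z[x]$ and $\rho>0$ such that, for every $f\in R$, the series
\[
f^\flat(s)\coloneqq f(Ds_1,Ds_2)
\]
lies in $\Z[x][[s_1,s_2]]$ and defines a bounded holomorphic function on $\{|x|<7,\ |s|<\rho\}$. After shrinking $\rho$, we may replace $D$ by any non-zero multiple.
\end{lemma}

\begin{proof}
The last claim is clear. For the first one, we assume by induction that $D$ works for $R$ and consider $R[W]$. Write $F(\sigma(W)+Y)=\sum_k a_kY^k$ with $a_k\in R$. Then $\sigma(a_0)=0$ and $\delta\coloneqq\sigma(a_1)\neq0$. We substitute $\zeta=D\delta^2s$ and $W=\sigma(W)+\delta\xi$ in $F(W)=0$ and divide by $\delta^2$. This gives an equation $\xi=\Theta(s,\xi)$, where $\Theta\in\Z[x][[s]][\xi]$ lies in the ideal $(s_1,s_2,\xi^2)$. The coefficients of $\Theta$ are bounded and holomorphic for $|x|<7$ and small $s$. Iteration starting at $\xi=0$ converges $s$-adically, and uniformly for $|x|<7$ and sufficiently small $s$. Hence $D\delta^2$ works for $R[W]$.
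\end{proof}

Let $P=P_q$ and let $\SA_P$ be the $P$-adic completion of $\Q[x]_{(P)}[\xi_1,\xi_2]$. We call an integer $j$ \emph{admissible} if $j>\ord_PD$ for some $D$ as in Lemma \ref{eisenstein}. Then $f\mapsto f(P^j\xi)$ embeds $R$ in $\SA_P$, and $f(P^j\xi)\equiv\sigma(f)$ modulo $P$. As $\SA_P/(P)$ is a domain, the $P$-adic order induces a valuation on $R$. It is given by
\[
v_{q,j}\Bigl(\sum_\alpha f_\alpha\zeta^\alpha\Bigr)=\min_\alpha\bigl(\ord_Pf_\alpha+j|\alpha|\bigr).
\]
This is non-decreasing in $j$, and we have
\begin{equation}\label{val-bounds}
0\leq v_{q,j}(f)\leq\ord_P\sigma(f),\qquad v_{q,j}(f)\geq1\iff P\mid\sigma(f).
\end{equation}

All our towers are built from the following covers.

\begin{lemma}\label{cover}
Let $R$ be a tower and $i\in\{1,2\}$. Let $v$ be a valuation on $R$ with values in $\frac1M\Z_{\geq0}$ such that $j\coloneqq v(\zeta_i)$ is a positive integer. Let $a,b\in R$ satisfy $v(a)=0$, $v(b)\geq1$ and $\sigma(b)\neq0$. Let $N>j$ be a prime not dividing $M$, and let $W\in K[[\zeta]]$ be the unique root of
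\[
F\coloneqq Y^{N-1}(Y-b)-a^N\zeta_i
\]
with $\sigma(W)=\sigma(b)$.
\begin{enumerate}
\item The polynomial $F$ is irreducible, $R'\coloneqq R[W]$ is a tower, and the unique extension of $v$ to $R'$ is given by
\begin{equation}\label{extension}
\tilde v\Bigl(\sum_{k<N}f_kW^k\Bigr)=\min_k\bigl(v(f_k)+kj/N\bigr)\qquad(f_k\in R).
\end{equation}
\item Let $\mu$ be a finite positive measure with compact support on $R(\C)$. Let $\tilde\mu$ be the measure on $R'(\C)$ obtained by averaging over the $N$ roots of $F$, so that $\pi_*\tilde\mu=\mu$. If $c\,v(f)+\int\log|f|\,d\mu\geq0$ holds for some constant $c$ and all non-zero $f\in R$, then $c\,\tilde v(f)+\int\log|f|\,d\tilde\mu\geq0$ holds for all non-zero $f\in R'$.
\item Fix a point of $R(\C)$ and put $\varrho\coloneqq|a|\,|\zeta_i|^{1/N}$. Then all roots of $F$ have absolute value at most $|b|+\varrho$. At least $N-1$ of them, counted with multiplicity, have absolute value at most $5\varrho$.
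\end{enumerate}
\end{lemma}

\begin{proof}
The root $W$ exists by Hensel's lemma, since $\sigma(b)$ is a simple root of $Y^{N-1}(Y-\sigma(b))$. The Newton polygon shows that all roots of $F$ have value $j/N$ for any extension of $v$. As $j/N$ has order $N$ modulo $\frac1M\Z$, we get a totally ramified extension of degree $N$, and the non-zero terms $f_kW^k$ have distinct values. This proves (i).

For (ii), we apply the given inequality to the norm $\Nm f\in R$ and use the identities $v(\Nm f)=N\tilde v(f)$ and $\int\log|\Nm f|\,d\mu=N\int\log|f|\,d\tilde\mu$.

If $|Y|>|b|+\varrho$, then $|Y^{N-1}(Y-b)|>\varrho^N$. This gives the first claim in (iii), and also the second one if $|b|\leq4\varrho$. The case $\varrho=0$ is trivial. If $|b|>4\varrho>0$, then Rouch\'e's theorem gives $N-1$ roots in the disc $|Y|<2\varrho$.
\end{proof}

A homomorphism of $\Z[x]$-algebras $\iota\colon\Z[x,z]\to R$ is called a \emph{local embedding} if $\sigma(\iota(z_i))=0$ for all $i$ and if the induced map $K[z]_{(z)}\to\KO_R$ is surjective. Then $\sigma(\iota S)=S|_V$ for all $S\in\Z[x,z]$. The next lemma moves a cover so that it becomes locally embedded as well. It is the only place where we need $r\geq4$.

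\begin{lemma}\label{embedding}
Let $\iota\colon\Z[x,z]\to R$ be a local embedding. There is a vector $\mathbf e\in\Z^r$ with the following property. For all $b,g\in R$ with $\sigma(g)\neq0$, the homomorphism of $\Z[x]$-algebras
\[
\iota^+\colon\Z[x,z]\longrightarrow R[Y],\qquad z\longmapsto\iota(z)+g\cdot(Y-b)\,\mathbf e,
\]
maps $K[z]_{(z)}$ onto the local ring of $K\otimes_{\Z[x]} R[Y]$ at the point $(\sigma,\,Y=\sigma(b))$. In particular, $\iota^+$ induces a local embedding for every tower $R[W]$ with $\sigma(W)=\sigma(b)$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\A^r_K$ be the closure of the image of the spectrum of $K\otimes_{\Z[x]}R$. It is a surface with $\KO_{\Gamma,0}=\KO_R$. In the space $\P^{r-1}_K$ of directions, consider the points of $\Gamma$ at infinity, the directions of the lines joining $0$ to other points of $\Gamma$, and the tangent directions of $\Gamma$ at $0$. They lie in a closed subset of dimension at most $2<r-1$. We choose a non-zero $\mathbf e\in\Z^r$ whose direction avoids this subset.

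The projection $\Gamma\to\A^r_K/K\mathbf e$ is finite. Hence so is its base change $\Gamma\times\A^1_K\to\A^r_K$, $(y,\eta)\mapsto y+\eta\mathbf e$. The fiber of the latter map over $0$ is the reduced point $(0,0)$. By Nakayama's lemma, $K[z]_{(z)}$ maps onto the local ring of $\Gamma\times\A^1_K$ at $(0,0)$. It remains to note that $\eta\mapsto g\cdot(Y-b)$ is an isomorphism $\KO_R[\eta]\to\KO_R[Y]$.
\end{proof}

\begin{defi}\label{certificate}
A \emph{certificate} $\Fc=(R,\iota,\mu,q,\lambda)$ consists of a tower $R$, a local embedding $\iota\colon\Z[x,z]\to R$, a positive measure $\mu$ on $R(\C)$ with compact support and finite mass $|\mu|\geq1$, an integer $q\geq1$ and a real number $\lambda>0$. We require two properties.
\begin{enumerate}
\item[(a)] For some admissible $j$ and all non-zero $f\in R$, we have
\begin{equation}\label{smyth}
\lambda\,q\,v_{q,j}(f)+\int\log|f|\,d\mu\geq0.
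\end{equation}
\item[(b)] There are $\theta,u_1,u_2\in R$ with $|\theta|<1$ and $|u_1|,|u_2|\leq1$ on $\supp\mu$ such that
\[
\sigma(\theta)\neq0,\qquad\sigma(u_1)=h\,x^l,\qquad\sigma(u_2)=h\,2^l
\]
for some $l\geq1$ and some non-zero $h\in\Z[x]$ with $\|h\|<2^{l/2}$.
\end{enumerate}
Let $\iota_*\mu$ be the image of $\mu$ under the map $(x,\iota(z))\colon R(\C)\to\C^{1+r}$. For a weight $\psi$, we put
\[
E(\Fc,\psi)\coloneqq\lambda+\int\psi\,d(\iota_*\mu).
\]
\end{defi}

Property (a) bounds the margin. Property (b) serves to continue the construction: powers of $\theta$ make the perturbations in Lemma \ref{embedding} small, and $u_1,u_2$ will produce the next function $\theta$.

\begin{lemma}\label{margin-bound}
If $t(\psi)>0$, then $t(\psi)\leq E(\Fc,\psi)$ for every certificate $\Fc$.
\end{lemma}

\begin{proof}
Let $S$ be a section of level $m$ and slope $t>0$ with $S|_V\neq0$. Then $\iota S\neq0$, and $q\,v_{q,j}(\iota S)\leq m$ by \eqref{val-bounds}. Now \eqref{smyth} gives $0\leq m\bigl(E(\Fc,\psi)-t|\mu|\bigr)$.
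\end{proof}

\begin{ex}\label{start}
Our starting point is the weight
\[
\psi_0\coloneqq1+\log\max\bigl(1,|x|,e^{22}|z|\bigr).
\]
It has the triple $(1,x,2)$ of width $1$. Let $R=\Z[x,\zeta]$, and put $u_1=x+\zeta_1$, $u_2=2+\zeta_2$ and $\theta=P_1=x-6$. Let $\mu$ be the Haar probability measure on the torus $|\theta|=1/2$, $|u_1|=|u_2|=1$. Then (b) holds with $h=l=1$.

A non-zero $f\in R$ can be written as $\theta^af_1$ with $f_1\in\Z[\theta,u_1,u_2]$ not divisible by $\theta$, and then $a\leq v_{1,1}(f)$. A non-zero integer polynomial has Mahler measure at least one, so Jensen's inequality gives $\int\log|f|\,d\mu\geq-a\log2$. Hence (a) holds with $q=1$ and $\lambda=\log2$.

Finally, let $\iota(z)=\theta^p\cdot(\zeta_1,\zeta_2,0,\dots,0)$, where $p$ is so large that $e^{22}|\iota(z)|\leq1$ on $\supp\mu$. We obtain a certificate $\Fc_0$ with
\[
E(\Fc_0,\psi_0)\leq\log2+1+\log7<4.
\]
\end{ex}

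\section{Changing the polynomial of a certificate}

We will need certificates for which $P_q$ does not divide a given non-zero polynomial. In this section, we show that $q$ can be made arbitrarily large at a cost proportional to $\lambda$, while $\lambda$ is halved.

\begin{prop}\label{move}
Let $\Fc=(R,\iota,\mu,q,\lambda)$ be a certificate, let $\psi\leq\psi_0$ be a weight, and let $q_0\geq1$. Then there is a certificate $\Fc'=(R',\iota',\mu',q',\lambda/2)$ with $q'>q_0$ and
\[
E(\Fc',\psi)\leq E(\Fc,\psi)+4\lambda.
\]
\end{prop}

\begin{proof}
Let $j,\theta,u_1,u_2,h,l$ be as in Definition \ref{certificate}, and put $P=P_q$ and $v=v_{q,j}$. We choose $D$ as in Lemma \ref{eisenstein} and divisible by $P^j$. Replacing $\theta$ by a power, we may assume $|\theta|<1/4$ on $\supp\mu$.

\smallskip
\emph{Step 1. The new polynomial.}
For $k\geq1$, we put
\[
q'\coloneqq kl,\qquad\tau\coloneqq P_{q'},\qquad
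\Delta\coloneqq\bigl\{x\in\C\bigm||\tau(x)|\leq2^{-q'/2}\bigr\},\qquad
\vartheta\coloneqq\theta\,(u_1^k-3u_2^k).
\]
Then $\Delta\subset\{|x|<7\}$, we have $|\vartheta|<1$ on $\supp\mu$, and $\sigma(\vartheta)=\sigma(\theta)h^k\tau$. Since $\|h\|<2^{l/2}$, we can fix $k$ so large that $q'>q_0$, that $\tau$ does not divide $D$, and that
\begin{equation}\label{small-on-Delta}
|\sigma(\vartheta)|<1\quad\text{and}\quad|D\tau|<1/2\quad\text{on }\Delta.
\end{equation}
In particular, we have $\tau\neq P$.

\smallskip
\emph{Step 2. The new tower.}
Let $C_0$ be the maximum of $|P|$ on $\supp\mu$. We choose $p\geq 1$ with $(C_0+2)|\vartheta|^p\leq1$ on $\supp\mu$. Then we choose $k'$ so large that
\[
h'\coloneqq\sigma(\vartheta)^{p+1}Ph^{k'}\quad\text{satisfies}\quad\|h'\|<2^{k'l/2}.
\]
For $i=1,2$, put $b_i\coloneqq\vartheta Pu_i^{k'}$. Then $v(b_i)\geq1$, the polynomial $\sigma(b_i)$ is a non-zero multiple of $\tau$, and $|b_i|\leq C_0$ on $\supp\mu$.

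Let $N_1\neq N_2$ be primes which are large with respect to all previous choices. Two applications of Lemma \ref{cover} with $a=1$ give a tower $R'=R[W_1,W_2]$ with
\begin{equation}\label{two-covers}
W_i^{N_i-1}(W_i-b_i)=\zeta_i\qquad(i=1,2).
\end{equation}
They also give an extension $\tilde v$ of $v$ and a measure $\mu_1$ on $R'(\C)$ with $\pi_*\mu_1=\mu$ such that
\begin{equation}\label{old-part}
\lambda\,q\,\tilde v(f)+\int\log|f|\,d\mu_1\geq0\qquad(0\neq f\in R').
\end{equation}
By Lemma \ref{cover}(iii), we have $|W_i|\leq C_0+2$ on $\supp\mu_1$.

\smallskip
\emph{Step 3. The new part of the measure.}
Let $\SB$ be the $\tau$-adic completion of $\Z[x,w_1,w_2]$. We consider the system
\begin{equation}\label{system}
s_i=\tau w_i\,(D\tau w_i)^{N_i-2}\bigl(D\tau w_i-b_i^\flat(s)\bigr)\qquad(i=1,2).
\end{equation}
Its right-hand side is a $\tau$-adic contraction, so there is a unique solution $s\in(\tau\SB)^2$. Multiplying \eqref{system} by $D$ and comparing with \eqref{two-covers}, we get a homomorphism of $\Z[x]$-algebras
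\[
\gamma\colon R'\longrightarrow\SB,\qquad\gamma(f)=f^\flat(s)\ \text{ for }f\in R,\qquad\gamma(W_i)=D\tau w_i.
\]

By \eqref{small-on-Delta} and Lemma \ref{eisenstein}, the right-hand side of \eqref{system} is, for large $N_1,N_2$, also a contraction on small holomorphic functions on a fixed neighborhood of $\Delta\times\{|w|\leq1\}$. The resulting holomorphic solution vanishes where $\tau=0$, and it tends uniformly to $0$ as $N_1,N_2\to\infty$. By uniqueness, its Taylor expansion at each root of $\tau$ is induced by the formal solution. We may therefore view each $\gamma(f)$ as a holomorphic function, and $\gamma$ defines a continuous map $\Delta\times\{|w|\leq1\}\to R'(\C)$.

Let $\nu$ be the probability measure on $\{|\tau|=2^{-q'/2},\ |w_1|=|w_2|=1\}$ obtained from the Haar measure in the variables $\tau,w_1,w_2$ by averaging over the $q'$ values of $x$. We define $\mu_2$ as $\lambda/\log2$ times the image of $\nu$ in $R'(\C)$, and we put $\mu'\coloneqq\mu_1+\mu_2$. For fixed $f\in R$, the function $\gamma(f)$ tends uniformly to $\sigma(f)$ as $N_1,N_2\to\infty$. Hence we can fix $N_1,N_2$ such that
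\begin{equation}\label{new-support}
|x|<7,\qquad|\vartheta|<1,\qquad|W_i|<1/2,\qquad e^{22}|\iota(z)|<1\qquad\text{on }\supp\mu_2.
\end{equation}

\smallskip
\emph{Step 4. Comparison of the valuations.}
Let $j'$ be admissible for $R'$ and $\tau$. We claim that every non-zero $f\in R'$ satisfies
\begin{equation}\label{two-claims}
\gamma(f)\in P^{\lceil\tilde v(f)\rceil}\SB\qquad\text{and}\qquad\ord_\tau\gamma(f)\leq v_{q',j'}(f).
\end{equation}
For $f\in R$, all coefficients $f_\alpha D^{|\alpha|}$ of $f^\flat$ are divisible by $P^{v(f)}$ in $\Z[x]$, because $P^j$ divides $D$ and $P$ is monic. Moreover, $P$ divides $\gamma(W_i)$ and $\tilde v(W_i)<1$. So the first claim follows from \eqref{extension}.

For the second claim, let $\Phi\colon R'\to\SA_\tau$ be the embedding $f\mapsto f(\tau^{j'}\xi)$. The element $D$ is a unit of $\SA_\tau$, and $\Phi(W_i)\equiv\sigma(b_i)\equiv0$ modulo $\tau$. Hence $w_i\mapsto\Phi(W_i)/(D\tau)$ defines a continuous homomorphism of $\Z[x]$-algebras $\kappa\colon\SB\to\SA_\tau$. By \eqref{two-covers}, the pair $\tau^{j'}\xi/D$ solves the system \eqref{system} with $w$ replaced by $\kappa(w)$. The same is true for $\kappa(s)$, and the solution in $(\tau\SA_\tau)^2$ is unique. It follows that $\Phi=\kappa\circ\gamma$. As $v_{q',j'}(f)=\ord_\tau\Phi(f)$, this proves the second claim.

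\smallskip
\emph{Step 5. Proof of property} (a).
Let $f\in R'$ be non-zero, and put $a\coloneqq\ord_\tau\gamma(f)$ and $b\coloneqq\lceil\tilde v(f)\rceil$. The ring $\SB/(\tau)=(\Z[x]/(\tau))[w]$ is a domain in which $P\neq0$. By \eqref{two-claims}, we can therefore write $\gamma(f)=\tau^aP^bg$ with $g\in\SB\setminus\tau\SB$. Let $\alpha$ run through the roots of $\tau$. Then $\prod_\alpha g(\alpha,w)$ is a non-zero element of $\Z[w]$, so its Mahler measure is at least one. Since $\alpha/2$ is an algebraic integer, so is $P(\alpha)/2^q$. Hence the non-zero integer $\prod_\alpha P(\alpha)$ is divisible by $2^{qq'}$.

The function $\gamma(f)/\tau^a$ is holomorphic. For fixed $w$, the product of its values over a fiber of $\tau\colon\Delta\to\C$ is a holomorphic function on the closed disc of radius $2^{-q'/2}$. Its value at the center is $\prod_\alpha P(\alpha)^bg(\alpha,w)$. We apply Jensen's inequality and integrate over $w$. This gives
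\[
\int\log|\gamma(f)|\,d\nu\geq\Bigl(bq-\frac{aq'}2\Bigr)\log2.
\]
Using \eqref{two-claims} again, we obtain
\[
\frac\lambda2\,q'\,v_{q',j'}(f)+\int\log|f|\,d\mu_2\geq\lambda\,q\,\tilde v(f).
\]
Together with \eqref{old-part}, this is property (a) for $\mu'$, $q'$ and $\lambda/2$.

\smallskip
\emph{Step 6. Conclusion.}
By Step 2 and \eqref{new-support}, property (b) holds for the functions $\vartheta$, $\vartheta^pW_1$, $\vartheta^pW_2$, the polynomial $h'$ and the exponent $k'l$.

We apply Lemma \ref{embedding} first to $R\subset R[W_1]$ and then to $R[W_1]\subset R'$, each time with a high power of $\vartheta$ in the role of $g$. This yields a local embedding $\iota'\colon\Z[x,z]\to R'$ such that $|\iota'(z)-\iota(z)|$ is as small as we like on $\supp\mu'$. So we may assume that the contribution of $\mu_1$ to $E(\Fc',\psi)$ is at most $\int\psi\,d(\iota_*\mu)+\lambda/10$. By \eqref{new-support} and $\psi\leq\psi_0$, we may also assume that the contribution of $\mu_2$ is at most $\lambda(1+\log7)/\log2<4.3\,\lambda$. As $\lambda$ is replaced by $\lambda/2$, the claim follows.
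\end{proof}

\section{Lowering the weight}

Let $\Fc=(R,\iota,\mu,q,\lambda)$ be a certificate. An \emph{$\varepsilon$-refinement} of $\Fc$ is a certificate $(R',\iota',\mu',q,\lambda)$ with $R\subset R'$ and $\pi_*\mu'=\mu$ such that $|\iota'(z)-\iota(z)|<\varepsilon$ on $\supp\mu'$. As $\varepsilon\to0$, the measures $\iota'_*\mu'$ converge weakly to $\iota_*\mu$, and their supports stay in a compact set.

The next result is the heart of the construction. It produces a polynomial which behaves like a power of $B$ on $V$, but which is about as small as a power of $A$ on most of the support of a refinement.

\begin{prop}\label{improve}
Let $A,B\in\Z[x,z]$ have degree at most $m$. Assume that $P_q$ does not divide $A|_V$ and that $B|_V$ is a non-zero multiple of $P_q$. Let $\varphi$ be a real function on $\C^{1+r}$ which is bounded below and satisfies $\log\max(|A|,|B|)\leq\varphi$. For every $\varepsilon>0$, there are an $\varepsilon$-refinement $(R',\iota',\mu',q,\lambda)$ of $\Fc$, an integer $k\geq1$ and $S,G\in\Z[x,z]$ with the following properties.
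\begin{enumerate}
\item We have $G|_V\neq0$ and $S|_V=(GB^k)|_V$.
\item We have $\deg G\leq k$ and $\log|G|\leq k\chi$.
\item We have $\deg S\leq k(m+1)$ and $\log|S|\leq k(\varphi+2\chi)$.
\item We have $|S|\leq6^k|G||A|^k$ outside a set of $\iota'_*\mu'$-measure at most $\varepsilon|\mu|$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $j$ and $\theta$ be as in Definition \ref{certificate}, and put $v=v_{q,j}$, $a=\iota A$ and $b=\iota B$. By \eqref{val-bounds}, we have $v(a)=0$ and $v(b)\geq1$. It is essential that the choices in the first step are made before the degree $N$ of the cover is fixed.

\smallskip
\emph{Step 1. The perturbation.}
We define $\iota^+\colon\Z[x,z]\to R[Y]$ by Lemma \ref{embedding} with $g=a\theta^p$. Here $p$ is so large that
\begin{equation}\label{small-move}
2\,|g|\,(|a|+|b|)\,|\mathbf e|<\varepsilon\quad\text{on }\supp\mu.
\end{equation}
Since $\iota^+$ agrees with $\iota$ modulo $a(Y-b)$, we can write $\iota^+A=a\omega$ with $\omega\in R[Y]$ and $\omega\equiv1$ modulo $Y-b$. Moreover, $T\coloneqq\omega Y$ satisfies
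\[
T-\iota^+B=(Y-b)\,\omega'
\]
for some $\omega'\in R[Y]$. We use the surjectivity in Lemma \ref{embedding} and clear denominators. As $R[Y]$ is a domain, we find $Q,U,C\in\Z[x,z]$ with $Q|_V\neq0$ such that
\[
\iota^+U=T\cdot\iota^+Q,\qquad\iota^+C=a\zeta_1\omega'\cdot\iota^+Q.
\]
Evaluation at the point $(\sigma,\,Y=\sigma(b))$ gives
\begin{equation}\label{on-V}
U|_V=(QB)|_V,\qquad C|_V=0.
\end{equation}
We choose $C_1\geq1$ such that $\varphi\geq-C_1$ and such that each $f\in\{Q,U,C\}$ satisfies $\deg f\leq C_1$ and $\log|f|\leq C_1\chi$.

\smallskip
\emph{Step 2. The refinement.}
Let $N>\max(j,4C_1,1/\varepsilon)$ be a prime with $|\zeta_1|^{1/N}\leq6/5$ on $\supp\mu$. Lemma \ref{cover} gives a tower $R'=R[W]$ with
\[
W^{N-1}(W-b)=a^N\zeta_1,
\]
a valuation $\tilde v$ and a measure $\mu'\coloneqq\tilde\mu$. Let $\iota'$ be the local embedding induced by $\iota^+$. If $j'\geq j$ is admissible for $R'$, then $v_{q,j'}\geq v$ on $R$, and $v_{q,j'}(W)\geq1$ by \eqref{val-bounds}. So \eqref{extension} gives $v_{q,j'}\geq\tilde v$, and property (a) follows from Lemma \ref{cover}(ii). Property (b) holds with the same functions as before. By Lemma \ref{cover}(iii) and \eqref{small-move}, we have constructed an $\varepsilon$-refinement.

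We keep the notation $T,\omega,\omega'$ for the images of these elements in $R'$. There we have $\iota'Q\neq0$ and
\begin{equation}\label{root}
T^{N-1}(T-\iota'B)=\omega^{N-1}a^N\zeta_1\omega'=(\iota'A)^{N-1}\,\frac{\iota'C}{\iota'Q}.
\end{equation}

\smallskip
\emph{Step 3. The polynomials.}
Put $k\coloneqq N^2$ and $G\coloneqq Q^{2N}$. Let $H_k(Y)$ be the remainder of $Y^k$ modulo the monic polynomial
\[
H(Y)\coloneqq Y^N-BY^{N-1}-A^{N-1}C/Q\in\Z[x,z][1/Q][Y].
\]
We compute it by multiplying $k$ times by $Y$ and substituting for $Y^N$ whenever it appears. Thus $H_k$ is a sum of at most $2^k$ terms, repetitions allowed, of the form
\[
B^{k-i-Ne}\,(A^{N-1}C/Q)^e\,Y^i\qquad(0\leq i<N,\ e\geq0,\ i+Ne\leq k).
\]
Hence $S\coloneqq G\cdot H_k(U/Q)$ lies in $\Z[x,z]$. Each of its terms is a product of $k-i-e$ factors $A$ or $B$ and of $2N$ factors $Q$, $U$ or $C$. Since $i+e\leq2N$, we get
\[
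\deg S\leq km+2NC_1,\qquad\log|S|\leq k\log2+k\varphi+4NC_1\chi.
\]
As $4NC_1\leq k$, this proves (iii), and (ii) is clear.

By \eqref{on-V}, the restriction of $U/Q$ to $V$ is $B|_V$, which is a root of the restriction of $H$. This proves (i). By \eqref{root}, the element $T=\iota'U/\iota'Q$ is a root of $\iota'H$, and hence $\iota'S=\iota'G\cdot T^k$. By Lemma \ref{cover}(iii), we have $|W|\leq6|a|$ outside a set of $\mu'$-measure at most $|\mu|/N$. At such points, we get $|T|=|\omega W|\leq6|\iota'A|$. This proves (iv).
\end{proof}

We now combine Propositions \ref{move} and \ref{improve} to obtain the inductive step.

\begin{prop}\label{lower}
Let $\psi\leq\psi_0$ be a weight with a triple of width greater than $1/2$, and let $\Fc$ be a certificate with constant $\lambda$. Then there are a weight $\psi'$ with a triple of width greater than $1/2$ and a certificate $\Fc'$ with constant $\lambda/2$ such that
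\[
\psi-\frac{t(\psi)}4\leq\psi'\leq\psi,\qquad E(\Fc',\psi')\leq E(\Fc,\psi)+5\lambda-\frac{t(\psi)}8.
\]
\end{prop}

\begin{proof}
The number $\beta\coloneqq t(\psi)/4$ is positive because there is a triple, and it is finite by Lemma \ref{margin-bound}. We choose a section $A_0$ of level $m_0$ and slope at least $2\beta$ with $A_0|_V\neq0$. Proposition \ref{move} gives a certificate $\Fc_1$ with constant $\lambda/2$, with $E(\Fc_1,\psi)\leq E(\Fc,\psi)+4\lambda$, and with a polynomial $P=P_q$ of degree $q>m_0$. Then $P$ does not divide any power of $A_0|_V$. We choose positive integers $C_2,C_4,p$ such that, with $C_3\coloneqq C_2+5$,
\[
q\leq C_2,\qquad\log|P|\leq C_2\chi,\qquad\chi\leq\psi+C_4,\qquad2\beta pm_0>C_3C_4.
\]
Passing to powers does not change the slopes or the width. So we may assume that the given triple $(B_0,B_1,B_2)$ and a power $A$ of $A_0$ have the same level $m$. Writing the width as $l/m$, we may also assume that $m$ is so large that
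\begin{equation}\label{m-large}
m\geq C_3+pm_0,\qquad\frac{l}{m+C_3+pm_0}>\frac12.
\end{equation}

Starting with $\Fc_1$, we apply Proposition \ref{improve} three times in succession, to the pairs $(A,PB_i)$ for $i=0,1,2$. We use the degree bound $m+C_2$ and the function $\varphi=m\psi+C_2\chi$. The $i$-th application yields $k_i,S_i,G_i$. Consider the open set
\[
\Omega_i\coloneqq\bigl\{\log|S_i|<k_i\bigl(m(\psi-2\beta)+3\chi\bigr)\bigr\}\subset\C^{1+r}.
\]
We take $\varepsilon<1/6$. By (ii), (iv) and $\log6<2$, the set $\Omega_i$ then carries more than $5/6$ of the image measure of the refinement obtained in this application. Since $\Omega_i$ is open, we can choose the subsequent refinements so fine that this remains true. We also choose all three of them so fine that the last certificate $\Fc'=(R',\iota',\mu',q,\lambda/2)$ satisfies
\begin{equation}\label{after-refining}
E(\Fc',\psi)\leq E(\Fc,\psi)+5\lambda.
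\end{equation}
For $\Omega\coloneqq\Omega_0\cap\Omega_1\cap\Omega_2$, we have $\iota'_*\mu'(\Omega)\geq|\mu'|/2\geq1/2$.

Next we replace each pair $S_i,G_i$ by a suitable power, so that $k_0=k_1=k_2\eqqcolon k$. This preserves (i)--(iii) and the sets $\Omega_i$. We put
\[
B_i'\coloneqq A_0^{kp}\,S_i\prod_{i'\neq i}G_{i'},\qquad m'\coloneqq k(m+C_3+pm_0).
\]
The $B_i'$ are sections of level $m'$. Their restrictions to $V$ are $g'$, $g'x^{kl}$, $g'2^{kl}$ for some non-zero $g'\in\Z[x]$. Let $\delta\coloneqq k(2\beta pm_0-C_3C_4)/m'>0$. On $\C^{1+r}$, we have
\[
\log|B_i'|\leq kpm_0(\psi-2\beta)+km\psi+kC_3\chi\leq m'(\psi-\delta).
\]
On $\Omega$, we may subtract $2\beta km$ from these bounds, and $2\beta km\geq\beta m'$ by \eqref{m-large}. Therefore the weight
\[
\psi'\coloneqq\max\Bigl(\psi-\beta,\ \delta+\frac1{m'}\log\max_i|B_i'|\Bigr)
\]
satisfies $\psi-\beta\leq\psi'\leq\psi$ everywhere and $\psi'=\psi-\beta$ on $\Omega$. It follows that $E(\Fc',\psi')\leq E(\Fc',\psi)-\beta/2$, and \eqref{after-refining} gives the desired estimate. The sections $B_i'$ have slope at least $\delta$ for $\psi'$. By \eqref{m-large}, they form a triple of width greater than $1/2$.
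\end{proof}

\section{The jump of the restricted volume}

We pass to the limit and then deduce the theorems of the introduction.

\begin{theo}\label{limit-weight}
For every $r\geq4$, there is a weight $\psi$ on $\C^{1+r}$ with the following properties.
\begin{enumerate}
\item The sections $z_1,\dots,z_r$ of level one have slope at least $1$.
\item Every section of positive slope vanishes on the line $V$.
\item For every $t>0$, the weight $\psi+t$ has a triple of width greater than $1/2$.
\end{enumerate}
\end{theo}

\begin{proof}
We start with $(\psi_0,\Fc_0)$ from Example \ref{start} and apply Proposition \ref{lower} repeatedly. This gives a decreasing sequence of weights $\psi_k$, each with a triple of width greater than $1/2$, and certificates $\Fc_k$ with constants $\lambda_k=2^{-k}\log2$. By Lemma \ref{margin-bound}, we have $E(\Fc_k,\psi_k)>0$ for all $k$. Summing the estimates of Proposition \ref{lower}, we find
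\[
\frac18\sum_{k\geq0}t(\psi_k)\leq E(\Fc_0,\psi_0)+10\log2<11.
\]
As $0\leq\psi_k-\psi_{k+1}\leq t(\psi_k)/4$, the sequence converges uniformly to a weight $\psi\geq\psi_0-22$. This lower bound gives (i). From $\psi\leq\psi_k$, we get $t(\psi)\leq t(\psi_k)$. The right-hand side tends to zero, which proves (ii). For $t>0$ and large $k$, we have $\psi_k\leq\psi+t$, and hence a triple for $\psi_k$ is a triple for $\psi+t$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-main}]
Let $r=n-d$. We choose affine coordinates $x$, $y=(y_1,\dots,y_{d-1})$ and $z=(z_1,\dots,z_r)$ on $\P^n_\Z$ such that $V=\{z=0\}$. For $\psi$ as in Theorem \ref{limit-weight}, the function
\[
\Psi(x,y,z)\coloneqq\max\bigl(\psi(x,z),\log|y_1|,\dots,\log|y_{d-1}|\bigr)
\]
defines a continuous semipositive metric on $L=\KO(1)$.

Let $S=\sum_\alpha y^\alpha S_\alpha(x,z)$ be a strictly small section of $m\Lb$. Cauchy's inequality on the torus $|y_i|=e^{\psi(x,z)}$ gives
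\[
|S_\alpha|\leq\|S\|_{\sup}\,e^{(m-|\alpha|)\psi}.
\]
If $|\alpha|=m$, then $S_\alpha$ is an integer of absolute value less than one. Otherwise it is a section of positive slope. Theorem \ref{limit-weight}(ii) shows that $S$ vanishes on $V$. On the other hand, the sections $z_i$ are strictly small. Hence $\Bh(\Lb)=V$, and (i) follows from Lemma \ref{ample-case}. We also obtain $\volh_{X|V}(\Lb(t))=0$ for $t\leq0$.

Now let $t>0$, and let $t_0$ be given by Lemma \ref{counting} for the weight $\psi+t$. We consider the sums $S=\sum_{|\alpha|\leq m/2}y^\alpha S_\alpha$, where $S_\alpha$ has level $m-|\alpha|$ and slope at least $t_0$ for $\psi+t$. They satisfy
\[
\log|S|\leq m(\Psi+t)-\frac{t_0m}2+O(\log m),
\]
so they are strictly small sections of $m\Lb(t)$ for large $m$. There are at least $(m/2)^{d-1}/(d-1)!$ indices $\alpha$, and each $S_\alpha$ has at least $2^{m^2/80}$ possible restrictions to $\{z=0\}$. For all large $m$, the set $\Sigma_m$ associated with $\Lb(t)$ therefore satisfies
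\begin{equation}\label{final-count}
\log\#\Sigma_m\geq c\,\frac{m^{d+1}}{(d+1)!},\qquad c\coloneqq\frac{d(d+1)\log2}{40\cdot2^d}.
\end{equation}
The constant $c$ does not depend on $t$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-general}]
We use Noether normalization over $\Z$: every projective arithmetic variety of relative dimension $n$ admits a finite surjective morphism $f\colon X\to\P^n_\Z$ \cite{CMPT,GLL}. Let $\Lb_0$ and $V_0$ be as in Theorem \ref{intro-main}, and put $\Lb\coloneqq f^*\Lb_0$. Then $L$ is ample and its metric is continuous and semipositive. By Lemma \ref{ample-case}, we have $\Bh_+(\Lb)=\Bh(\Lb)\subset f^{-1}(V_0)$. The irreducible components $V_1,\dots,V_p$ of $f^{-1}(V_0)$ all dominate $V_0$ by the going-down theorem.

Suppose that none of them lies in $\Bh(\Lb)$. After taking powers, we find sections $s_1,\dots,s_p$ of a common multiple of $\Lb$ such that $s_i$ is non-zero on $V_i$ and has norm less than $p^{-2}$. Some combination $s=\sum_i a_is_i$ with $a_i\in\{0,\dots,p\}$ is non-zero on every $V_i$, and it is strictly small. Since $\P^n_\Z$ is normal, the norm of $s$ with respect to $f$ is a section of a multiple of $\Lb_0$. It is strictly small and does not vanish at the generic point of $V_0$. This contradicts $\Bh(\Lb_0)=V_0$.

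Hence some $V=V_i$ is an irreducible component of $\Bh_+(\Lb)$. Pull-back by $f$ preserves strict smallness, and sections with different restrictions to $V_0$ have different restrictions to $V$. So \eqref{final-count} gives $\volh_{X|V}(\Lb(t))\geq c$ for all $t>0$. The limit for $t\to0^+$ exists by monotonicity.
\end{proof}

\begin{rem}
For $d=1$, the component $V$ in Theorem \ref{intro-main} is not detected by heights either. If a section of slope at least $t$ does not vanish at an algebraic point, then this point has height at least $t$. So all points outside $V$ have height at least $1$. A triple for $\psi+t$ gives $\log|g|\leq m(\psi+t)-l\log2$ on $V(\C)$, so all but finitely many points of $V$ have height at least $\frac12\log2-t$. It follows that $\P^n(\overline\Q)$ contains only finitely many points of $\Lb$-height less than $1/3$, although $\Bh_+(\Lb)$ is a line.
\end{rem}

\end{document}
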